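# Minimum-cost plans for electric cars: a short proof, and a near-cubic bound with negative cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dorfman, Kaplan, Tarjan, Thorup and Zwick reduced all-pairs minimum-cost routing of an electric car to routing without recharging, one min-plus product, and ordinary shortest paths. We prove their theorem, including its version with a bounded number of stops, by a single extreme-point argument. The argument needs no optimal plan, no tie-breaking and no comparison of prices. We also give short proofs of the no-recharging bounds that their running times import. A separate last section improves the bound for graphs with negative cycles from randomized $\tilde O(n^{3.5})$ to deterministic $O(n^3\log n)$, answering a question of theirs.

## 1. Introduction

Let $G$ be a directed graph with $n$ vertices, $m$ arcs and real energy costs $c(uv)$. A car has a battery of capacity $B>0$. With charge $a\ge c(uv)$ it can traverse the arc $uv$, arriving with charge $\min\{B,a-c(uv)\}$. There are $p$ *stations* among the vertices, and station $x$ sells energy at unit price $r(x)\ge0$.

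For $\Delta\in\{0,1,\dots,\infty\}$, let $\rho_\Delta(s,t)$ be the least cost of travelling from $s$ to $t$, starting empty and buying energy at most $\Delta$ times. The task is to compute $\rho_\Delta(s,t)$ for all $s,t$. As in [1], operations on reals take constant time.

The *state* $v^a$ means being at $v$ with charge $a\in[0,B]$. Let $Z$ be the set of the $2n$ *boundary states* $v^0$ and $v^B$. For a state $q$, and with no purchases allowed, define:

- $\alpha(q,v)$, the maximum charge with which $v$ can be reached from $q$, or $-\infty$ if it cannot be reached;
- $\beta(u,v^b)$, the minimum charge needed at $u$ to reach $v$ with charge at least $b$, or $+\infty$ if no charge suffices.

We call the values $\alpha(z,v)$ and $\beta(v,z)$ with $z\in Z$ the *tables*. They are the two MFC and two MIC instances of [1]. Write $T(n)=n^3/2^{\gamma\sqrt{\log n}}$, where $\gamma>0$ is a sufficiently small constant.

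**Theorem 1 (Dorfman, Kaplan, Tarjan, Thorup and Zwick [1]).** *For every $\Delta$:*

*(a) On any graph, computing $\rho_\Delta$ reduces to computing the tables, one min-plus product of a $2n\times p$ matrix by a $p\times2n$ matrix, and all-pairs shortest paths with at most $\Delta$ arcs in a $2n$-vertex graph.*

*(b) Without negative cycles, $\rho_\Delta$ can be computed in $O(T(n)+mn)$ time.*

*(c) On any graph, $\rho_\Delta$ can be computed in $O(mn^2+n^3\log n)$ time.*

### Previous work

Nonnegative energy costs were studied by Khuller, Malekian and Mestre [4] and by Lin [5]. The only proof of Theorem 1 that I know is that of [1], which extends the exchange lemmas of [4]. It imports the tables from Dorfman, Kaplan, Tarjan and Zwick [2]. Their algorithms take $O(mn+n^2\log n)$ time without negative cycles and $O(mn^2+n^3\log n)$ time in general.

The authors of [1] ask whether $\tilde O(n^3)$ time is possible with negative cycles. The best previous bound I know for dense graphs is their later randomized $\tilde O(n^{3.5})$ algorithm [3].

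### What is new

**A simpler proof.** The proof of (a) in [1] makes the prices distinct and takes an optimal plan. It then gives two exchange arguments, according to which of two consecutive stations is cheaper, derives a decomposition lemma, and verifies the reduction.

We keep their auxiliary graph but allow the car to waste energy. The schedules along any fixed route then form a polytope, and *every* extreme point has the required decomposition, whatever the prices. One lemma replaces their three, and the existence of an optimal plan becomes a consequence. This type of extreme-point argument is classical in inventory theory (Love [6]). We give it in full.

Section 2 proves (a). Sections 3 and 4 prove (b) and (c) without using any result of [1] or [2].

**A stronger bound.** Section 5, which is not needed for Theorem 1, answers the question above.

**Theorem 2.** *On any graph, the tables can be computed deterministically in $O(mn\log n+n^2\log^2n)$ time. Hence $\rho_\Delta$ can be computed in $O(T(n)+mn\log n)\subseteq O(n^3\log n)$ time.*

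### Outside results used

- A linear function on a nonempty polytope attains its minimum at an extreme point.
- Bellman–Ford computes single-source distances in $O(mn)$ time when there are no negative cycles.
- Fibonacci heaps perform $n$ insertions, $n$ extractions and $m$ key improvements in $O(m+n\log n)$ time [7].
- The min-plus product of two $n\times n$ matrices can be computed deterministically in $n^3/2^{\Omega(\sqrt{\log n})}$ time [8, 9].

The last result is a black box, both here and in [1]. Substituting the recent truly subcubic algorithms [10, 11] replaces $T(n)$ by $O(n^{2.9931})$.

## 2. The reduction

Add a loop of cost $0$ at every vertex. A *trip* is a finite sequence of states joined by steps of two kinds:

- a **drive** $u^a\to v^b$ along an arc $uv$, where $b\le a-c(uv)$, at no cost;
- a **purchase** $x^a\to x^b$ at a station $x$, where $b\ge a$, at cost $r(x)(b-a)$.

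A trip without purchases is *free*.

Trips may waste energy, but this changes none of $\rho_\Delta,\alpha,\beta$. Indeed, every journey of the original car is a trip. Conversely, the original car can follow any trip, topping up at each purchase to the trip's new level if it is below that level. By induction it always has at least the trip's charge, so it buys no more at any stop. Thus $\rho_\Delta(s,t)$ is the least cost of a trip from $s^0$ to $t^0$ with at most $\Delta$ purchases.

**One purchase.** For boundary states $z$ and $z'=v^b$, let $L(z,z')$ be the least cost of a trip from $z$ to $z'$ with at most one purchase. If $\alpha(z,v)\ge b$, then $L(z,z')=0$.

Otherwise there is no free trip, so $\alpha(z,x)<\beta(x,z')$ for every $x$. A trip whose only purchase is at $x$ arrives there with at most $\alpha(z,x)$ and leaves with at least $\beta(x,z')$. Both values can be attained. Hence

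$$
L(z,z')=\min_{\text{stations }x}\bigl(-r(x)\alpha(z,x)+r(x)\beta(x,z')\bigr). \tag{1}
$$

Here a summand involving an infinite table entry is $+\infty$, as is an empty minimum. So one min-plus product of the stated dimensions gives $L$.

**Lemma 3.** *For $\Delta\ge1$, $\rho_\Delta(s,t)$ is the minimum length of a path with at most $\Delta$ arcs from $s^0$ to $t^0$ in the complete graph on $Z$ with lengths $L$.*

*Proof.* Concatenating trips turns such a path into a trip of the same cost with at most $\Delta$ purchases.

Conversely, take any trip from $s^0$ to $t^0$ with at most $\Delta$ purchases. Keep its sequence of arcs and stops, and regard its charges $a_0,\dots,a_\ell$ as variables. They are constrained by $a_0=a_\ell=0$, by $0\le a_i\le B$, and by one bound on $a_i-a_{i-1}$ for each step. These constraints define a nonempty polytope on which the cost is linear. So some extreme point is a trip that costs no more. Ignore its purchases of amount zero.

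Between any two consecutive purchases, this trip visits $Z$. Otherwise we could shift all the charges between them by a small amount in either direction. This changes no difference $a_i-a_{i-1}$ except the two positive amounts bought. Both shifted points would be feasible, contradicting extremality.

Cut the trip at one such visit between each two consecutive purchases. This gives at most $\Delta$ pieces, each joining two boundary states with at most one purchase. Each piece costs at least the corresponding entry of $L$. ∎

For $\Delta=0$, the answer is $0$ if $\alpha(s^0,t)\ge0$ and $\infty$ otherwise. **This proves Theorem 1(a).**

The matrix $L$ is nonnegative with zero diagonal. So for $\Delta\ge 1$ the required path lengths are entries of its min-plus power with exponent $\min\{\Delta,2n\}$. Repeated squaring uses $O(\log n)$ products. Thus, *given the tables, $\rho_\Delta$ takes $O(T(n))$ time.*

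## 3. The tables without negative cycles

From now on, "reachable" refers to free trips.

The step $u^a\to v^b$ is a drive in $G$ exactly when $v^{B-b}\to u^{B-a}$ is a drive in the reversed graph. This *mirror symmetry*, observed in [2], gives

$$
\beta(u,v^b)=B-\alpha^{\mathrm{rev}}(v^{B-b},u).
$$

So it suffices to compute $\alpha$. We use Dijkstra's algorithm with potentials [12, 13], which was adapted to batteries in [2, 14, 15].

A *labeling* $d$ gives each vertex a label in $[0,B]\cup\{-\infty\}$. We identify it with the set of states $\{v^a:a\le d(v)\}$. Its *support* is the set of vertices with finite labels.

An arc $uv$ *offers* $v$ the charge $\min\{B,d(u)-c(uv)\}$, provided this is nonnegative. The arc is *violated* if its offer exceeds $d(v)$. To *scan* $u$ is to raise the head of each violated arc out of $u$ to the offered charge. A set of states is *closed* if no drive leaves it. A labeling is closed exactly when no arc is violated.

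Let $h$ be a finite function on a vertex set $W$. *Dijkstra on $W$ with potential $h$* repeatedly scans an unscanned vertex of $W$ with the largest *key* $d(v)-h(v)$. It takes $O(m+n\log n)$ time.

**Lemma 4.** *Suppose that every offer $b$ made in a scan along an arc $uv$ inside $W$ satisfies*

$$
b-h(v)\le d(u)-h(u). \tag{2}
$$

*Then no label rises after its vertex is scanned.*

*Proof.* A scan creates no key larger than that of the scanned vertex. So vertices are scanned in nonincreasing order of key, and by (2) no later offer can improve a scanned vertex. ∎

Suppose $G$ has no negative cycles. Join a new source to all vertices by arcs of cost $0$, and let $h(v)$ be minus the distance from it to $v$, found by Bellman–Ford. Then $h(v)\ge h(u)-c(uv)$ for every arc, which implies (2).

Start with $d(s)=a$ and all other labels $-\infty$, and run Dijkstra on all vertices. The resulting labeling contains $s^a$ and only states reachable from it. It is closed by Lemma 4, so it equals $\alpha(s^a,\cdot)$.

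The tables need $2n$ runs in $G$ and $2n$ in its reverse, for a total of $O(mn+n^2\log n)$ time. **This proves Theorem 1(b).**

## 4. The tables with negative cycles

There may now be no global potential, but old labels can serve as one.

**Observation 5.** *Let $h$ be a labeling that is finite on $W$ and violates no arc inside $W$. Then (2) holds whenever $d(u)\ge h(u)$.*

*Proof.* We have $h(v)\ge\min\{B,h(u)-c(uv)\}$. This holds even when the right side is negative, since $h(v)\ge0$. Raising the label of $u$ from $h(u)$ to $d(u)$ raises that minimum by at most $d(u)-h(u)$. ∎

**Lemma 6.** *Given a closed labeling $d$ and a state $q$, we can extend $d$ by exactly the states reachable from $q$. This takes at most $2k+1$ rounds of $O(m+n\log n)$ time each, where $k$ is the number of boundary states added.*

*Proof.* We insert states one at a time. Between insertions, no arc inside the support is violated.

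First insert $q$, if it is missing. Then, while some arc is violated, insert the state it offers. Its head is outside the support, so every insertion after the first adds a state $x^0$. At the end $d$ is closed and contains $q$. We only add states reachable from $q$ or from the current labeling, so the result is correct.

To insert $x^a$, where $a>d(x)$, let $W$ be the support with $x$ removed. Repeat the following round.

1. Save $h:=d$. Raise $d(x)$ to the largest of $a$ and the current offers to $x$.
2. Scan $x$, then run Dijkstra on $W$ with potential $h$. In this step, accept offers only at vertices of $W$.
3. If no arc into $x$ is violated, stop. Otherwise choose a new $a$ as described below.

No arc inside $W$ is violated when a round starts. By Observation 5 and Lemma 4, no arc into $W$ is violated after step 2. So stopping restores the invariant.

Suppose an arc $ux$ is violated in step 3. By step 1, the label of $u$ rose in this round. Every label in $W$ that rose received its final value from an earlier scanned vertex whose label also rose. Tracing back from $u$ therefore leads to $x$. We obtain a cycle $K$ through $x$, all of whose labels rose in this round. Following the offers around $K$ gives a free trip from $x^{d(x)}$ to some $x^{a'}$ with $a'>d(x)$.

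Shift this trip upward by the amount $\theta\ge0$ that makes its largest charge equal to $B$, say at vertex $y$. The shifted trip is reachable from $x^{d(x)}$. This is clear if $\theta=0$. If $\theta>0$, nothing overflowed, so a lap gains $-c(K)>0$. Every shift between $0$ and $\theta$ is a valid trip, so finitely many laps raise the charge at $x$ by at least $\theta$. Set $a:=a'+\theta$.

After the next round we have $d(x)\ge a$, and no arc of $K$ other than the last is violated. So $d$ contains the whole shifted trip, including $y^B$. The label of $y$ was below $B$ before the present round, since it rose in this round.

Thus any two consecutive rounds of an insertion add a new state of the form $y^B$. An insertion that adds $f$ such states has at most $2f+1$ rounds. Summing over the insertions gives at most $2k+1$ rounds. ∎

Starting from the empty labeling, Lemma 6 computes $\alpha(q,\cdot)$ in $O(n)$ rounds. In particular, the extrema defining $\alpha$ and $\beta$ are attained. The tables take $O(n^2)$ rounds, or $O(mn^2+n^3\log n)$ time. **This proves Theorem 1(c).**

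## 5. Proof of Theorem 2

Lemma 6 pays only for new boundary states. We use this to sort the states into layers, after which each source needs just one scan per vertex.

We will take complements of labelings, which creates strict inequalities. To avoid them, allow charges $a+j\varepsilon$ between $0$ and $B$, where $a$ is real, $j$ is an integer, and $\varepsilon$ is a formal positive infinitesimal. Charges are stored as pairs and compared lexicographically. Dropping the $\varepsilon$-terms from a trip leaves a trip, so reachability between real states is unchanged. The proofs of Lemma 4, Observation 5 and Lemma 6 remain valid. In particular, the gain $-c(K)$ per lap is a positive real, so finitely many laps still suffice.

For a finite label, $a>d(v)$ now means $a\ge d(v)+\varepsilon$. So the complement of a closed labeling is the mirror image of a closed labeling of the reversed graph. Lemma 6 can therefore also be run *backward*, extending such a complement by all states that reach a given state.

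### Building the layers

The next lemma uses the lockstep search for strong components of Bloem, Gabow and Somenzi [16].

**Lemma 7.** *In $O(n\log n)$ rounds we can find closed labelings*

$$
\emptyset=\pi_0\subseteq\pi_1\subseteq\dots\subseteq\pi_N=\{\text{all states}\},\qquad N=O(n),
$$

*with the following property. If a layer $\pi_i\setminus\pi_{i-1}$ contains a boundary state, then all its states are reachable from one another.*

*Proof.* Write $\|X\|=|X\cap Z|$. Start with a single unmarked layer. While some unmarked layer $S'\setminus S$ contains a boundary state $z$, split it as follows.

Let $D$ be the set of states of the layer reachable from $z$. Let $U$ be the set of states of the layer that reach $z$, and let $C=D\cap U$. Both $S$ and $S'$ are closed. Hence Lemma 6, applied to $S$ and $z$, finds $D$ in $O(\|D\|)$ rounds. Applied backward to the complement of $S'$, it finds $U$ in $O(\|U\|)$ rounds. Alternate the rounds of these two searches until one finishes.

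If $D$ is found first, search backward from $z$, starting with the complement of $S\cup D$. This finds $C$ in $O(\|C\|)$ rounds. Refine the chain to

$$
S\subseteq(S\cup D)\setminus C\subseteq S\cup D\subseteq S'.
$$

If $U$ is found first, find $C$ by a forward search from $z$, starting with $S'\setminus U$. Refine the chain to

$$
S\subseteq S'\setminus U\subseteq(S'\setminus U)\cup C\subseteq S'.
$$

Each new set is the output of a forward search or the complement of the output of a backward search, so it is a closed labeling. Mark the middle layer $C$, whose states are reachable from one another through $z$.

Let the lower and upper new layers contain $k_1$ and $k_2$ boundary states. In both cases the lower contains $D\setminus C$ and the upper contains $U\setminus C$. So the number of rounds for the split is

$$
O(\min\{\|D\|,\|U\|\})=O(\|C\|+\min\{k_1,k_2\}).
$$

The terms $\|C\|$ are positive and sum to $2n$, so there are at most $2n$ splits. Charge $\min\{k_1,k_2\}$ to the boundary states on the smaller side. Each time a state is charged, the number of boundary states in its layer at least halves. The total is therefore $O(n\log n)$. ∎

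### Using the layers

**Lemma 8.** *Given these labelings, $\alpha(s^a,\cdot)$ can be computed for any state $s^a$ in $O((m+n)\log n)$ time.*

*Proof.* Say that $v$ *starts* in the layer containing $v^0$. Set $d(s)=a$ and all other labels to $-\infty$. While some unscanned vertex $v$ has a finite label, let $i$ be the highest layer containing the state $v^{d(v)}$ of such a vertex. Perform *phase $i$*:

1. For every $v$ starting in layer $i$, set $d(v):=\max\{d(v),\pi_i(v)\}$. Then scan those of these vertices that are still unscanned.
2. Run Dijkstra with potential $\pi_{i-1}$ on the unscanned vertices in the support of $\pi_{i-1}$. Stop when none of them has a positive key.

All labels remain reachable from $s^a$. Indeed, if some vertex starts in layer $i$, then that layer contains a boundary state. We have reached one state of the layer, so by Lemma 7 we can reach all of it.

Since $\pi_i$ is closed, every state offered or assigned in phase $i$ lies in $\pi_i$. A vertex scanned in this phase has its label in layer $i$. Afterwards, all finite labels of unscanned vertices lie in $\pi_{i-1}$. So the phase indices decrease.

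No label rises during phase $i$ after its vertex has been scanned:

- A vertex scanned in an earlier phase has $d(v)>\pi_i(v)$.
- A vertex scanned in step 1 has $d(v)=\pi_i(v)$.
- A vertex scanned in step 2 is covered by Observation 5 and Lemma 4.

The final labeling is therefore closed, and it equals $\alpha(s^a,\cdot)$.

Each vertex starts in one layer and is scanned at most once, so there are $O(m+n)$ label updates. After each update, find the layer $j$ of $v^{d(v)}$ by binary search in $\pi_0(v)\le\dots\le\pi_N(v)$. Keep the unscanned vertices with finite labels in a heap, ordered lexicographically by $(j,\ d(v)-\pi_{j-1}(v))$. Each operation takes $O(\log n)$ time. ∎

In $G$ and in its reverse, apply Lemma 7 once and Lemma 8 to each boundary state. This gives the tables in $O(mn\log n+n^2\log^2n)$ time. Section 2 then gives $\rho_\Delta$ in $O(T(n))$ further time. **This proves Theorem 2.**
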